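\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BN}{{\mathbb{N}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\rk}{{\mathrm{rk}}}
\newcommand{\pr}{{\mathrm{pr}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Toric vector bundles with prescribed weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which multivalued piecewise linear functions on a fan arise as weights of toric vector bundles. On a smooth toric variety, we show that every compatible family of strictly positive rational distributions of weights modulo $n$ is attained by a toric vector bundle. On complete surfaces, strict positivity can be dropped. On complete varieties of any dimension, we construct bundles whose weights have an arbitrarily prescribed sum modulo $n$ on each maximal cone. We also show that every multivalued function on a simplicial fan is realised after multiplication by a sum of line bundles.
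\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $X$ be a smooth toric variety with fan $\Sigma$. We identify a cone $\sigma$ with its set of rays. A toric vector bundle $E$ splits into line bundles on the affine chart of $\sigma$. The weights of these line bundles form a Laurent polynomial
\[ [E]_\sigma\in \BN[x_i^{\pm1} \mid i\in\sigma], \]
and passing to a face of $\sigma$ sets the remaining variables to $1$. Any non-zero family $\xi=(\xi_\sigma)$ of such polynomials which is compatible in this sense is called a \textit{multivalued function}. The function $[E]$ carries the same information as the total equivariant Chern class of $E$.

In \cite{P2}, Payne proposed to study toric vector bundles by first listing multivalued functions and then determining the bundles with a given function. The \textit{realisation problem} asks for which $\xi$ such a bundle exists. Gharib--Karu \cite[Section 2]{GK} constructed non-trivial multivalued functions on complete fans and observed that they need not be realisable. Suen \cite{Su} studied the problem in the language of tropical Lagrangian multi-sections. One should not expect a simple answer for an individual $\xi$, since the moduli spaces in question satisfy Murphy's law \cite{P1}. On the other hand, every $\xi$ is a difference of sums of line bundles; see \cite{VV}, and \cite{CK} for tropical vector bundles.

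The difficulty is therefore one of effectivity. We ask which restrictions on effective classes survive when the rank is allowed to grow, and we consider two versions of this question.

In the first version, we reduce the weights modulo an integer $n\geq2$. Dividing by the rank, we obtain a probability distribution $\rho_n(E)_\sigma$ on $(\BZ/n)^\sigma$ for each cone. Let $\CP_n(\Sigma)$ be the polytope of all families $p=(p_\sigma)$ of such distributions, in which $p_\tau$ is the marginal of $p_\sigma$ whenever $\tau\subset\sigma$. Then
\[ \rho_n(E)\in\CP_n(\Sigma). \]
Sums of line bundles usually fill only a proper subpolytope. Our main result says that arbitrary toric bundles reach all rational points of the relative interior, as well as certain parts of the boundary.

\begin{theorem}\label{main}
Let $X$ be a smooth toric variety, and let $n\geq 2$.
\begin{enumerate}
\item[(a)] If $p\in\CP_n(\Sigma)$ has strictly positive rational entries, then $p=\rho_n(E)$ for some toric vector bundle $E$.
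\item[(b)] If $X$ is a complete surface, the same holds for every rational point $p\in\CP_n(\Sigma)$.
\item[(c)] If $X$ is complete of positive dimension, and $\varepsilon$ is any $\BZ/n$-valued function on the maximal cones, then there is a non-zero toric vector bundle all of whose weights $w\in\BZ^\sigma$ on each maximal cone $\sigma$ satisfy
\[ \sum_{i\in\sigma}w_i\equiv\varepsilon(\sigma) \pmod n. \]
\end{enumerate}
\end{theorem}

In the second version, we keep the weights but allow multiplication by a sum of line bundles. Let $D_i$ be the toric divisors, let $N$ be their number, and set
\[ V_m:=\bigotimes_i\big(\CO\oplus\CO(D_i)\oplus\dots\oplus\CO((m-1)D_i)\big). \]

\begin{theorem}\label{stable}
Let $X$ be smooth, and let $\xi$ be a multivalued function whose exponents lie in $[0,b]$ for an integer $b\geq1$. If $m\geq 2bN$, then a positive multiple of $\xi\cdot[V_m]$ is the function of a sum of toric line bundles.
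\end{theorem}

The condition on exponents can always be arranged by a twist. An extension to simplicial fans is given in Proposition \ref{simplicial}.

These results do not decide whether a given $\xi$ is itself realisable. We also do not know whether Theorem \ref{main}(b) holds in dimension at least $3$.

\subsection{An example}\label{example}
Let $X=\p^1\times\p^1$, with rays $1,2,3,4$ in cyclic order. Consider
\[ \xi_{12}=1+x_1x_2,\quad \xi_{23}=1+x_2x_3,\quad \xi_{34}=1+x_3x_4,\quad \xi_{41}=x_4+x_1. \]
No positive multiple $c\,\xi$ is realisable. Indeed, by Klyachko's classification, such a bundle would be given by four $c$-dimensional subspaces $W_i\subset\BC^{2c}$. The first three cones force $W_1=W_2=W_3=W_4$, while the last one forces $W_4\cap W_1=0$.

The obstruction disappears modulo $2$. Take lines $W_1=W_4$, $W_2$, $W_3$ in $\BC^2$ which are otherwise distinct, with weights $0$ and $1$, and twist the resulting bundle by $\CO(D_2+D_4)$. Its weights agree with $\xi$ modulo $2$. No sum of line bundles has this distribution. For a line bundle, the four sums $w_i+w_{i+1}$ add up to an even number, so it is impossible that exactly one of them is odd.

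The obstruction also disappears after a multiplication, because
\[ \xi\cdot(1+x_1x_4)=(x_1+x_4)(1+x_1x_2x_3x_4) \]
holds on each of the four cones.

In quantum information theory, points of $\CP_n(\Sigma)$ are known as \textit{no-signalling models} \cite{AB}. The reduction of $\xi$ is the Popescu--Rohrlich box \cite{PR}, and the parity argument above is the inequality of \cite{CHSH}. Several of our tools come from that subject.

\subsection{Strategy}
For Theorem \ref{main}(a), we write the desired class as a difference $[E]-[A]$, such that $A$ is a quotient of $E$ on each of the $k$ affine charts. The local quotient maps assemble into a global surjection
\[ E\otimes V\twoheadrightarrow A, \]
where $V$ is a sum of $k$ line bundles with weights divisible by $n$. Modulo $n$, the kernel consists of $k$ copies of the desired class and only $k-1$ copies of $A$. The twists in $V$ depend on $E$ and $A$, but its rank does not. Hence, on iteration, the share of $A$ decays like $(1-1/k)^t$. What remains can be absorbed, provided $p$ is strictly positive.

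For parts (b) and (c), no remainder is allowed. We instead build filtrations on tensor products, letting the filtration on the second factor depend on the graded piece of the first. This mirrors the adaptive composition of Popescu--Rohrlich boxes. The way we pass from pairs of rays to whole cones is due to van Dam \cite{vD} and Barrett--Pironio \cite{BP}. To apply it on an arbitrary fan, we first construct a bundle whose weights order the rays of each maximal cone.

The proof of Theorem \ref{stable} is short. Multiplication by $[V_m]$ makes most of the weights along a ray independent of $\xi$. One can then use the familiar principle that no-signalling models become classical when the detectors rarely respond, cf.\ Massar--Pironio \cite{MP}. We implement it with Shearer's measure \cite{Sh}.

\subsection{Applications}
In Section \ref{applications}, we deduce the following:
\begin{itemize}
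\item the distributions $\rho_n(E)$ obey no linear inequalities beyond those implied by positivity and compatibility;
\item a subgroup of prime order with isolated fixed points can act on the fibres of a toric bundle by multiples of independently chosen representations of equal dimension, provided each contains all characters;
\item the equivariant $K$-class of a tropical toric vector bundle is a ratio of two sums of line bundles.
\end{itemize}

\subsection{Notation and conventions}
The ground field is $\BC$, and $\BN$ contains $0$. The set of rays of $\Sigma$ is denoted by $I$, and we assume that $N=|I|\geq1$. The fan is smooth, except in Appendix \ref{appendix}. For a Laurent polynomial $H$ in the variables $x_i$, $i\in I$, we write $H|_\sigma$ for the result of setting $x_i=1$ for all $i\notin\sigma$. The coefficient of $x^a$ in $\xi_\sigma$ is $\xi_\sigma(a)$. Inequalities between polynomials are coefficientwise. A toric bundle is \textit{split} if it is a sum of toric line bundles.

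\section{Multivalued functions}

\subsection{Preliminaries}
A basis of a finite-dimensional vector space is \textit{adapted} to a decreasing filtration if every step is spanned by basis vectors. The \textit{level} of a basis vector is the largest index of a step containing it.

We use Klyachko's classification \cite{Kl} in the following form. Toric vector bundles on a smooth $X$ are equivalent to finite-dimensional vector spaces with a finite, exhaustive and separated decreasing $\BZ$-filtration for each $i\in I$, such that for every cone $\sigma$ the filtrations with $i\in\sigma$ admit a common adapted basis. Morphisms are the linear maps which preserve all filtrations.

A common adapted basis gives a splitting on the chart $U_\sigma$, and
\[ [E]_\sigma=\sum_e\ \prod_{i\in\sigma}x_i^{w_i(e)}, \]
where $e$ runs over the basis and $w_i(e)$ is its level in the $i$-th filtration. Our signs are such that $[\CO(\sum a_iD_i)]_\sigma=x^a|_\sigma$. The assignment $E\mapsto[E]$ is additive in short exact sequences of toric bundles and multiplicative in tensor products.

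\subsection{Inclusion--exclusion}
For a real number $\eta$ and a cone $\tau\in\Sigma$, possibly empty, define
\[ P_\eta(\tau):=\sum_{\tau\subset\tau'\in\Sigma}(-1)^{|\tau'\setminus\tau|}\,\eta^{|\tau'|}. \]
For the independence complex of a graph, this is the measure of \cite{Sh}.

\begin{lemma}\label{moebius}
For all $\pi\subset\sigma\in\Sigma$, we have
\[ \sum_{\substack{\tau\in\Sigma\\ \tau\cap\sigma=\pi}}P_\eta(\tau)=\eta^{|\pi|}(1-\eta)^{|\sigma\setminus\pi|}. \]
If $0\leq\eta\leq 1/(2N)$, then $P_\eta(\tau)\geq0$ for all $\tau$.
\end{lemma}

\textit{Proof.} Insert the definition and fix $\tau'\supset\pi$. The cones $\tau$ which contribute are $\pi\cup\kappa$ with $\kappa\subset\tau'\setminus\sigma$. Their signs cancel unless $\tau'\subset\sigma$. The sum is therefore
\[ \sum_{\pi\subset\tau'\subset\sigma}(-1)^{|\tau'\setminus\pi|}\eta^{|\tau'|}=\eta^{|\pi|}(1-\eta)^{|\sigma\setminus\pi|}. \]
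For the second claim, bound all terms with $\tau'\neq\tau$ in absolute value. This gives
\[ P_\eta(\tau)\geq\eta^{|\tau|}\big(2-(1+\eta)^N\big), \]
and $(1+\eta)^N\leq e^{1/2}<2$. \qed
\\

Taking $\eta=1$, we recover the known existence of signed lifts, cf.\ \cite{AB,VV}.

\begin{corollary}\label{lift}
Let $(q_\sigma)$ be a compatible family of Laurent polynomials with rational coefficients. Then
\[ \tilde q:=\sum_{\tau\in\Sigma}P_1(\tau)\,q_\tau \]
satisfies $\tilde q|_\sigma=q_\sigma$ for all $\sigma\in\Sigma$.
\end{corollary}

\textit{Proof.} We have $q_\tau|_\sigma=q_{\tau\cap\sigma}$. Now apply Lemma \ref{moebius}. \qed

\subsection{Proof of Theorem \ref{stable}}\label{proofstable}
Set $\eta=b/m$, so that $0<\eta\leq1/(2N)$. Consider the polynomials in one variable
\[ \nu=\frac{1+x+\dots+x^{m-1}}{m},\qquad \beta=\frac{x^b+x^{b+1}+\dots+x^{m-1}}{m-b}. \]
For $0\leq a\leq b$, the polynomial $x^a\nu$ contains all monomials of $\beta$ and exactly $b$ others. Hence
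\begin{equation}\label{erasure}
x^a\nu=\eta\,\alpha_a+(1-\eta)\,\beta,
\end{equation}
where $\alpha_a$ has non-negative rational coefficients and $\alpha_a(1)=\beta(1)=1$. Define
\[ R_\tau:=\sum_{a\in\BZ^\tau}\xi_\tau(a)\prod_{i\in\tau}\alpha_{a_i}(x_i),\qquad
H:=\sum_{\tau\in\Sigma}P_\eta(\tau)\,R_\tau\prod_{i\in I\setminus\tau}\beta(x_i). \]
By Lemma \ref{moebius}, $H$ has non-negative rational coefficients.

The compatibility of $\xi$ gives $R_\tau|_\sigma=R_{\tau\cap\sigma}$. Using Lemma \ref{moebius} and then (\ref{erasure}), we obtain
\begin{align*}
H|_\sigma&=\sum_{\pi\subset\sigma}\eta^{|\pi|}(1-\eta)^{|\sigma\setminus\pi|}R_\pi\prod_{i\in\sigma\setminus\pi}\beta(x_i)\\
&=\sum_{a\in\BZ^\sigma}\xi_\sigma(a)\prod_{i\in\sigma}\big(\eta\,\alpha_{a_i}(x_i)+(1-\eta)\beta(x_i)\big)
=\xi_\sigma\prod_{i\in\sigma}\nu(x_i).
\end{align*}
The right-hand side is $m^{-N}\xi_\sigma[V_m]_\sigma$. Choose an integer $c\geq1$ such that $c\,m^NH$ has integral coefficients. This polynomial defines a split bundle with function $c\,\xi\cdot[V_m]$. \qed

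\section{Weights modulo $n$}

\subsection{Subtraction}
Let $k$ be the number of maximal cones of $\Sigma$.

\begin{proposition}\label{subtraction}
Let $E$ and $A$ be toric vector bundles with $[E]_\sigma\geq[A]_\sigma$ for all $\sigma$. Then there exist a split bundle $V$ of rank $k$, all of whose weights are divisible by $n$, and toric vector bundles $E'$ and $A'$, such that
\[ [E']-[A']=([E]-[A])\cdot[V],\qquad [A']=[A]\cdot([V]-1). \]
In particular, $[E']_\sigma\geq[A']_\sigma$ for all $\sigma$.
\end{proposition}

\textit{Proof.} Let $\sigma$ be a maximal cone. Choose common adapted bases for $E$ and for $A$ on $\sigma$. By assumption, there is a linear map $\phi_\sigma$ which sends a part of the first basis bijectively onto the second, preserving the levels for $i\in\sigma$, and sends the other basis vectors to zero. It preserves the filtrations with $i\in\sigma$.

Choose a positive multiple $m$ of $n$ which is at least the difference between any level of $E$ and any level of $A$. Set
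\[ L_\sigma:=\CO\Big(-m\sum_{i\notin\sigma}D_i\Big),\qquad V:=\bigoplus_{\sigma\ \mathrm{maximal}}L_\sigma. \]
Let $i\notin\sigma$. If a step of the $i$-th filtration of $E\otimes L_\sigma$ is non-zero, then the corresponding step for $A$ is the whole space. Hence $\phi_\sigma$ preserves all filtrations and defines a morphism
\[ E\otimes L_\sigma\rightarrow A. \]
On $U_\sigma$, it is a projection onto a direct summand. These charts cover $X$, so the sum $E\otimes V\rightarrow A$ is surjective. Its kernel $E'$ is a toric vector bundle with $[E']=[E][V]-[A]$.

Similarly, the inclusions $L_\sigma\subset\CO$ give a surjection $V\rightarrow\CO$. Let $K$ be its kernel, and set $A':=A\otimes K$. Both identities follow. \qed
\\

\textit{Proof of Theorem \ref{main}(a).} We identify residues with $\{0,\dots,n-1\}$, and hence measures on $(\BZ/n)^\sigma$ with polynomials having exponents in this range. For a toric bundle $F$, let $\overline F$ be the reduction of $[F]$ obtained by imposing $x_i^n=1$. Thus $\overline F=\rk(F)\rho_n(F)$ if $F\neq0$.

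Let $u\in\CP_n(\Sigma)$ be the family of uniform distributions. The split bundle $V_n$ is given by the polynomial
\[ B=\sum_{w\in\{0,\dots,n-1\}^I}x^w, \]
and $\overline{V_n}=n^Nu$. Since $p$ is strictly positive, there is a rational $\delta\in(0,1)$ such that
\[ q:=p-\delta u\geq0. \]
Let $\tilde q$ be the lift of $q$ from Corollary \ref{lift}. Every monomial of $\tilde q$ occurs in $B$. We can therefore choose positive integers $a$ and $c$ such that $a\tilde q+cB$ has non-negative integral coefficients. Let $E_0$ and $A_0$ be the split bundles given by $a\tilde q+cB$ and $cB$. Then
\[ [E_0]_\sigma-[A_0]_\sigma=a\,q_\sigma\geq0. \]

Apply Proposition \ref{subtraction} repeatedly to obtain pairs $(E_t,A_t)$. At every step, the reduction of $[V]$ is the constant $k$. Hence
\[ \overline{E_t}=k^ta\,q+(k-1)^tc\,n^Nu=k^ta\,p-\gamma_t\,n^Nu, \]
where
\[ \gamma_t=k^ta\,\delta\,n^{-N}-(k-1)^tc. \]
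For large $t$, the rational number $\gamma_t$ is positive. Fix such a $t$ and write $\gamma_t=r/s$ with positive integers $r$ and $s$. The bundle
\[ E:=E_t^{\oplus s}\oplus V_n^{\oplus r} \]
satisfies $\overline E=s\,k^ta\,p$, and therefore $\rho_n(E)=p$. \qed

\subsection{Composition of filtrations}
For the rest of this section, $X$ is complete of dimension $d\geq1$. It is convenient to forget the numerical values of levels and to keep only their order.

\begin{definition}
A \textit{system} is a non-zero finite-dimensional vector space $V$ with, for each $i\in I$, a decreasing filtration $F^i$ indexed by a finite totally ordered set $S_i$ and beginning with $V$. We require a common adapted basis on each maximal cone $\sigma$. An \textit{outcome} on $\sigma$ is the tuple of levels $(s_i)_{i\in\sigma}$ of a vector in such a basis. A \textit{state} is a pair $(i,s)$ with $s\in S_i$.
\end{definition}

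Any maps $c_i\colon S_i\rightarrow\BZ/n$ lift to strictly increasing maps $S_i\rightarrow\BZ$. A system together with such maps therefore defines a toric vector bundle. Its weights on $\sigma$ are congruent to the tuples $(c_i(s_i))_{i\in\sigma}$, where $s$ runs over the outcomes, counted with multiplicity.

Let $V$ be a system and $W$ be a non-zero finite-dimensional vector space. For every state $(i,s)$, let $G^{i,s}$ be a filtration of $W$, indexed by a fixed finite totally ordered set $T$. Order $S_i\times T$ lexicographically, and filter $V\otimes W$ by the subspaces
\begin{equation}\label{lex}
F^i_{>s}\otimes W+F^i_{\geq s}\otimes G^{i,s}_{\geq t}.
\end{equation}

\begin{lemma}\label{composition}
Assume that for every outcome $s$ of $V$ on a maximal cone $\sigma$, the filtrations $G^{i,s_i}$, $i\in\sigma$, admit a common adapted basis. Then (\ref{lex}) defines a system. Its outcomes on $\sigma$ are the tuples $((s_i,t_i))_{i\in\sigma}$, where $s$ is an outcome of $V$, and $t$ is the tuple of levels of a vector in the corresponding basis of $W$.
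\end{lemma}

\textit{Proof.} Fix a common adapted basis of $V$ on $\sigma$. For each of its vectors $e$, with levels $s_i(e)$, choose a basis $\mathcal B_e$ of $W$ adapted to all $G^{i,s_i(e)}$, $i\in\sigma$. For $i\in\sigma$, the subspace (\ref{lex}) equals
\[ \bigoplus_{s_i(e)>s}e\otimes W\ \oplus\bigoplus_{s_i(e)=s}e\otimes G^{i,s}_{\geq t}. \]
Hence the vectors $e\otimes f$, $f\in\mathcal B_e$, form a common adapted basis with the stated levels. \qed
\\

We call any system obtained from $V$ by finitely many such steps a \textit{refinement} of $V$. Functions of states or outcomes will be pulled back to refinements without a change of notation.

\begin{lemma}\label{positions}
There exist a system and a map from its states to $\{1,\dots,d\}$, called the \emph{position}, such that the $d$ states of every outcome have distinct positions.
\end{lemma}

\textit{Proof.} Start with $V=\BC$ and the trivial filtrations, with no position assigned. We assign the positions $m=d,d-1,\dots,1$ in turn. Suppose that in every outcome each of the positions $m+1,\dots,d$ occurs once, and the other $m$ states are unassigned.

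Let $W=\BC^m$, and choose lines $\ell_i\subset W$, $i\in I$, any $m$ of which are independent. To an unassigned state $(i,s)$, attach the filtration $W\supset\ell_i$, with levels $0$ and $1$. To an assigned state, attach the filtration concentrated in level $0$.

In every outcome, the $m$ relevant lines give a basis of $W$, so Lemma \ref{composition} applies. Each vector of this basis has level $1$ for exactly one unassigned state. We give position $m$ to the new states $(i,(s,1))$ for which $(i,s)$ was unassigned. \qed

\subsection{Shared functions}
From now on, we work with refinements of the system from Lemma \ref{positions}. A $\BZ/n$-valued function on outcomes is \textit{shared} if it has the form
\[ (s_i)_{i\in\sigma}\mapsto\sum_{i\in\sigma}c_i(s_i), \]
for maps $c_i\colon S_i\rightarrow\BZ/n$ which do not depend on $\sigma$. It is \textit{shared by} a set of positions if the $c_i$ can be chosen to vanish on states of all other positions.

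\begin{lemma}\label{product}
Let $P$ be a set of states of position $a$, and let $Q$ be a set of states of position $a'\neq a$. After a refinement, the indicator function of the outcomes which meet both $P$ and $Q$ is shared by $\{a,a'\}$.
\end{lemma}

\textit{Proof.} We use complete flags in $W=\BC^n$, with levels $0,\dots,n-1$. Choose coordinate flags $G$ and $H$ such that the levels $(t,t')$ of each coordinate vector satisfy
\[ t+t'\equiv0\pmod n. \]
Choose two further flags $G'$ and $H'$ generically. The pairs $(G,H')$, $(G',H)$ and $(G',H')$ are then pairs of opposite flags. For each of them, the levels in a common adapted basis satisfy $t+t'=n-1$.

To a state of position $a$, attach $G$ if it lies in $P$, and $G'$ otherwise. To a state of position $a'$, attach $H$ if it lies in $Q$, and $H'$ otherwise. To all other states, attach the filtration concentrated in level $0$. Every outcome involves exactly one of the four pairs above, so Lemma \ref{composition} applies. The indicator function is congruent to $(t+1)+t'$. \qed
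\\

Ordering the rays of an outcome by their positions, we obtain a tuple $(i_1,\dots,i_d)\in I^d$.

\begin{proposition}\label{shared}
For every function $f\colon I^d\rightarrow\BZ/n$, there is a refinement on which $f(i_1,\dots,i_d)$ is shared.
\end{proposition}

\textit{Proof.} Shared functions form a group and remain shared under refinement. It is therefore enough to treat the indicator function of a single tuple $(j_1,\dots,j_d)$, starting from an arbitrary refinement.

Let $f_a$ be the indicator function of the condition $i_1=j_1,\dots,i_a=j_a$. We show by induction that $f_a$ becomes shared by $\{1,\dots,a\}$. For $a=1$, this is clear. Suppose that
\[ f_{a-1}=h_1+\dots+h_{a-1}, \]
where $h_b$ is a function of the state of position $b$. Then
\[ f_a=\sum_{b<a}\ \sum_{v\in\BZ/n}v\cdot\mathbf 1[h_b=v]\cdot\mathbf 1[i_a=j_a]. \]
We apply Lemma \ref{product} to each of the finitely many summands in turn. \qed
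\\

\textit{Proof of Theorem \ref{main}(c).} Apply Proposition \ref{shared} to a function $f$ which equals $\varepsilon(\{i_1,\dots,i_d\})$ whenever these rays form a maximal cone. The toric bundle defined by the resulting system and the maps $c_i$ has the required weights. \qed
\\

\textit{Proof of Theorem \ref{main}(b).} Number the rays $1,\dots,N$ in cyclic order. Let $C$ be a finite set whose cardinality is a common denominator of the entries of $p$, equipped with the uniform distribution. Since the marginals of $p$ agree, we can successively choose maps
\[ c_1,\dots,c_{N+1}\colon C\rightarrow\BZ/n, \]
such that $(c_i,c_{i+1})$ has distribution $p_{\{i,i+1\}}$ for $i<N$, and $(c_N,c_{N+1})$ has distribution $p_{\{N,1\}}$. The maps $c_1$ and $c_{N+1}$ have the same distribution. Hence $c_{N+1}=c_1\circ g$ for a permutation $g$ of $C$. Choose $m\geq2$ with $g^m=1$.

Let $f\colon I^2\rightarrow\BZ/m$ be given by $f(1,N)=1$ and $f(N,1)=-1$, and let it vanish elsewhere. Apply Proposition \ref{shared} with modulus $m$, and change the sign of the contribution of position $2$. We obtain a system and maps $e_i\colon S_i\rightarrow\BZ/m$ such that
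\[ e_i(s_i)-e_j(s_j)=f(i,j) \]
in every outcome on a cone $\{i,j\}$.

Now order $C$, and apply Lemma \ref{composition} with $W=\BC^C$, attaching the same coordinate flag to all states. To the level $(s,\gamma)\in S_i\times C$, assign the residue
\[ c_i\big(g^{e_i(s)}\gamma\big). \]
Fix an outcome of the previous system, and let $\gamma$ run over $C$. On a cone $\{i,i+1\}$ with $i<N$, the residues are $(c_i,c_{i+1})(g^e\gamma)$ for a fixed $e$. On the cone $\{N,1\}$, they are
\[ \big(c_N(g^e\gamma),\,c_1(g^{e+1}\gamma)\big)=(c_N,c_{N+1})(g^e\gamma). \]
In both cases, their distribution is the one prescribed by $p$. \qed

\section{Applications}\label{applications}

\subsection{Inequalities}
The strictly positive rational points are dense in $\CP_n(\Sigma)$, because this is a rational polytope containing the uniform family. Theorem \ref{main}(a) therefore gives the following result.

\begin{corollary}
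The points $\rho_n(E)$ are dense in $\CP_n(\Sigma)$. In particular, a non-strict linear inequality which holds for all of them holds on the whole polytope.
\end{corollary}

By Section \ref{example}, this fails for split bundles already on $\p^1\times\p^1$.

\subsection{Isotropy representations}
Assume that $X$ is complete of dimension $d$. Let $\Gamma$ be a subgroup of the torus of prime order $n$, such that $X^\Gamma$ is finite. Its fixed points are then the points $x_\sigma$ corresponding to maximal cones.

\begin{corollary}
For each maximal cone $\sigma$, let $R_\sigma$ be a representation of $\Gamma$ containing every character. Assume that all $R_\sigma$ have the same dimension. Then there exist a toric vector bundle $E$ and an integer $c\geq1$ such that
\[ E|_{x_\sigma}\cong R_\sigma^{\oplus c} \]
as representations of $\Gamma$, for all $\sigma$.
\end{corollary}

\textit{Proof.} Identify the characters of $\Gamma$ with $\BZ/n$. A weight $w\in\BZ^\sigma$ restricts to the character $\sum_{i\in\sigma}a_{\sigma,i}w_i$, where the $a_{\sigma,i}$ are, up to sign, the characters of $\Gamma$ on $T_{x_\sigma}X$. These are non-zero, since the fixed point is isolated.

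Let $\nu_\sigma$ be the distribution of characters in $R_\sigma$, and set
\[ p_\sigma(w):=n^{1-d}\,\nu_\sigma\Big(\sum_{i\in\sigma}a_{\sigma,i}w_i\Big). \]
The marginal of $p_\sigma$ on every proper face is uniform. Hence the $p_\sigma$ define a strictly positive rational point of $\CP_n(\Sigma)$. Apply Theorem \ref{main}(a), and pass to a direct sum of copies so that the rank is divisible by $\dim R_\sigma$. \qed

\subsection{Tropical vector bundles}
Tropical toric vector bundles were introduced by Kaveh--Manon \cite{KaM} and Khan--Maclagan \cite{KhM}. They replace the vector space in Klyachko's classification by a matroid, which need not be representable. The equivariant $K$-class of such a bundle, as defined in \cite{KaM}, is a multivalued function. Chong--Kaveh \cite{CK} express it as an alternating sum of classes of split bundles. Theorem \ref{stable} gives an expression without subtraction.

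\begin{corollary}
Let $\mathcal E$ be a tropical toric vector bundle on a smooth toric variety. Then there are non-zero split toric vector bundles $U$ and $V$ with $[\mathcal E]\cdot[V]=[U]$.
\end{corollary}

\appendix
\section{Simplicial fans}\label{appendix}

Let $M$ be the character lattice of the torus. On an arbitrary fan, a multivalued function is a non-zero compatible family of elements $\xi_\sigma\in\BN[M/(\sigma^\perp\cap M)]$.

\begin{proposition}\label{simplicial}
Let $\Sigma$ be simplicial. For every multivalued function $\xi$, there are non-zero split toric vector bundles $U$ and $V$ on $X$ with $\xi\cdot[V]=[U]$.
\end{proposition}

\textit{Proof.} Evaluation on primitive ray generators identifies $M/(\sigma^\perp\cap M)$ with a sublattice $\Lambda_\sigma\subset\BZ^\sigma$. Toric line bundles correspond to the lattice
\[ \Lambda=\{w\in\BZ^I\mid w|_\sigma\in\Lambda_\sigma\text{ for all }\sigma\}. \]
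Since $\Sigma$ is simplicial, $\Lambda\supset e\BZ^I$ for some $e\geq1$. Each projection $\Lambda\rightarrow\Lambda_\sigma$ is surjective, because $\Lambda$ contains the image of $M$.

The argument of Section \ref{proofstable} uses only the simplicial complex of $\Sigma$. It provides non-zero $H_1,H_2\in\BN[\BZ^I]$ with
\[ \xi_\sigma\cdot H_1|_\sigma=H_2|_\sigma \]
for all $\sigma$. It remains to move their exponents into $\Lambda$.

Let $\pr$ and $\pr_\sigma$ be the operations which discard all monomials with exponents outside $\Lambda$ and $\Lambda_\sigma$, respectively. Set
\[ Q:=\prod_{i\in I}(1+x_i+\dots+x_i^{e-1}), \]
and let $\kappa_\sigma$ be the order of the kernel of $\Lambda/e\BZ^I\rightarrow(\BZ/e)^\sigma$. We claim that every Laurent polynomial $H$ satisfies
\begin{equation}\label{projection}
\pr(HQ)|_\sigma=\kappa_\sigma\,e^{-|I\setminus\sigma|}\,\pr_\sigma\big((HQ)|_\sigma\big).
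\end{equation}
We may assume that $H$ is a monomial. Consider the exponents of $HQ$ with a fixed $\sigma$-part $w$. Their other coordinates run exactly once over all residues modulo $e$. Exactly $\kappa_\sigma$ of these exponents lie in $\Lambda$ if $w\in\Lambda_\sigma$, and none do otherwise. This proves (\ref{projection}).

The exponents of $\xi_\sigma$ lie in $\Lambda_\sigma$, so multiplication by $\xi_\sigma$ commutes with $\pr_\sigma$. By (\ref{projection}), we get
\[ \xi_\sigma\cdot\pr(H_1Q)|_\sigma=\pr(H_2Q)|_\sigma. \]
The polynomials $\pr(H_1Q)$ and $\pr(H_2Q)$ are non-zero elements of $\BN[\Lambda]$. They define the bundles $V$ and $U$. \qed

\begin{remark}
Proposition \ref{simplicial} does not extend to all fans. There are complete fans on which every conewise linear function is linear, for example Fulton's threefold discussed in \cite{P2}. By \cite[Theorem 2.1]{GK}, such a fan carries a multivalued function $\xi$ which is not the same on all maximal cones. Here the function of a split bundle is a single element of the domain $\BZ[M]$. An identity $\xi\cdot[V]=[U]$ with $V\neq0$ would therefore force $\xi_\sigma$ to be independent of the maximal cone $\sigma$.
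\end{remark}

\end{document}
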